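\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\begin{center}
{\LARGE\sc Complete integrability of coupled systems\\[3pt]
on arbitrary Poisson--Lie groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The coalgebra method couples $N$ copies of a Hamiltonian system by means of the
multiplication of a Poisson--Lie group $D$. Its integrals come from Casimir
functions, and in general there are too few of them. The missing integrals are
constructed here for every finite--dimensional Lie bialgebra. They do not depend
on the Hamiltonian, and they are built from algebraic functions of matrix entries
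and their logarithms. As a consequence, every integrable system on $D$, with any
number of degrees of freedom, has integrable coupled versions for all $N$. The
same construction yields a complete family in involution on $D$ itself, which is
a Poisson--Lie counterpart of the Mishchenko--Fomenko--Sadetov theorem. In general
the integrals are multivalued and complex. Those for the coupled systems can be
taken real for all deformations of a real solvable Lie--Poisson algebra.
\end{abstract}

\section{Introduction}

Coupling several copies of an integrable system of ODEs usually destroys its
integrability, and so does deforming it. Ballesteros, Blasco and Musso~\cite{BBM}
showed that both operations can be controlled by regarding a Lie--Poisson phase
space $\f g^*$ as the linearization of a Poisson--Lie group $D$ and applying the
coalgebra method~\cite{BR,review} to the group law. They treat systems whose
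integrals are one Hamiltonian and the Casimir functions, so that the symplectic
leaves are two--dimensional, and they leave open the case of several Hamiltonians.
This paper has two aims. The first is to prove that the coupled systems are
integrable with no restriction on the Lie bialgebra or on the dimension of the
leaves. The second is to prove that every Poisson--Lie group carries an integrable
system to which this applies. Since Darboux coordinates always supply local
integrals, the content of such results lies in the class of functions used. Ours
are elementary, as are those of~\cite{BBM}.

The closest result on the first question is due to Musso~\cite{Musso}, whose loop
coproducts give complete integrability on $N$ copies of an undeformed simple
Lie--Poisson algebra. Deformations of bi-Hamiltonian systems and their couplings
were constructed in~\cite{BMR,BBG}, where integrability is obtained under
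additional conditions or in examples. For coboundary Lie bialgebras one can also
transport integrals by the local linearization of Alekseev and
Meinrenken~\cite{AM}, but this map is defined by a flow and not by a closed
formula. On the second question, Sadetov's proof of the Mishchenko--Fomenko
conjecture~\cite{Sad,Bol} gives a complete polynomial family on every $\f g^*$.
For Poisson structures attached to semisimple groups, commuting functions can be
extracted from log-canonical coordinates~\cite{FG,GSV,LLL}. We know of no earlier
answer to either question for arbitrary Lie bialgebras.

We reduce both questions to one about triangles of Lagrangian subalgebras in the
Drinfel'd double. The bracket on such polygons is of the type studied by Fock and
Rosly~\cite{FR} and by Li-Bland and \v Severa~\cite{LBS}, and its leaves are
described through group orbits in the spirit of~\cite{LBS,LY}. The integrals are
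the Casimir functions of a chain of polygons, as in the methods of
Thimm~\cite{Thimm} and Vergne~\cite[\S1.12]{Dix}. The idea of attaching flags to
the corners comes from Fock and Goncharov~\cite{FG}. The main new step is the
existence of suitable flags in an arbitrary double, which we deduce from theorems
of Delorme and Duflo.

The main theorem is stated in the next Section and illustrated in Section 3.
Section 4 contains the construction for triangles. In Section 5 it is transferred
to Poisson--Lie groups, and real integrals and the undeformed limit are discussed.
Section 6 describes what remains open.

\section{Poisson coalgebras and complete families}

Let $(\f g,\delta)$ be a real or complex Lie bialgebra of dimension $n$, let
$\f d$ be the dual Lie algebra, and let $D$ be the connected and simply connected
Poisson--Lie group with Lie algebra $\f d$. Write $r$ for the generic corank of
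its Poisson tensor $\pi$, and put $\ell=(n+r)/2$. A \emph{complete family} on $D$
consists of $\ell$ functionally independent functions in involution. On $D^N$ a
complete family has $N\ell$ members. The coproducts
\[
\Delta^{(N)}(F)(p_1,\dots,p_N)=F(p_1\cdots p_N),\qquad \Delta=\Delta^{(2)},
\]
preserve Poisson brackets, and the $N$--coupled version of a Hamiltonian
$\mathcal H$ is $\Delta^{(N)}(\mathcal H)$.

Suppose that $\mathcal H$ belongs to a complete family. The commuting integrals
used in~\cite{BBM} are the $N$-th coproducts of this family, the Casimir functions
of each factor, and their intermediate coproducts. At most $\ell+2(N-1)r$ of them
are independent. Hence at least $(N-1)(\ell-2r)$ integrals are missing whenever
$\ell>2r$.

Let $\f e$ be the (complexified) Drinfel'd double $\f g\oplus\f d$. Fix a faithful
matrix representation of $\f e$, chosen real if $\f g$ is real, and let $E$ be the
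corresponding connected complex matrix group. A germ of a function on $E^m$ is
called \emph{algebraic} if it is the restriction of a holomorphic branch of an
algebraic function of the matrix entries. It is called \emph{elementary} if it is
a finite sum
\begin{equation}\label{elem}
a_0+\sum_i c_i\log a_i,\qquad a_i,\ c_i\ \text{algebraic}.
\end{equation}
We use the same words for pull-backs under the homomorphism $D^m\to E^m$. In the
coordinates $p=\prod_i\exp(x_i\hat x^i)$ of~\cite{BBM}, the matrix entries are
exponential polynomials in the $x_i$. On the complexified group, an elementary
germ continues to a multivalued function outside a proper analytic subset.

\begin{theorem}\label{main}
For every finite--dimensional Lie bialgebra the following statements hold.
\begin{itemize}
\item[a)] Near every point of a dense open subset of $D$ there is a complete
family of elementary functions $I_1,\dots,I_\ell$.
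\item[b)] Near every point of a dense open subset of $D\times D$ there are
elementary functions $J_1,\dots,J_\ell$ in involution which commute with
$\Delta(F)$ for every $F$, and such that
$(p_1,p_2)\mapsto(J_1,\dots,J_\ell,p_1p_2)$ has rank $\ell+n$.
\item[c)] If $F_1=\mathcal H,F_2,\dots,F_\ell$ is any complete family on $D$, then
for every $N$ the functions
\begin{equation}\label{family}
\Delta^{(N)}(F_a),\qquad J_a(p_1\cdots p_{k-1},p_k),\qquad
a=1,\dots,\ell,\quad k=2,\dots,N,
\end{equation}
form a complete family on $D^N$.
\end{itemize}
The $I_a$ and $J_a$ are complex--valued in general. If $\f g$ is real and
solvable, the $J_a$ can be chosen real. If $\f d$ is solvable as well, so can
the $I_a$.
\end{theorem}

\section{A coupled system without Casimir functions}

Consider the four--dimensional Lie--Poisson algebra with nonzero brackets
\[
\{x,z\}=z,\qquad \{x,u\}=u,\qquad \{u,y\}=z .
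\]
The pairs $(x,\log z)$ and $(u/z,y)$ are canonical. Thus $r=0$ and $\ell=2$, and
any integrable system with two degrees of freedom can be written in these
variables. Put $s=1+\eta z$. On the domain $s>0$ the formulas
\[
\Delta x=\frac{x_1-\eta u_1y_2}{s_2}+x_2,\quad
\Delta y=y_1+s_1y_2,\quad
\Delta z=z_1+z_2+\eta z_1z_2,\quad
\Delta u=u_1+u_2
\]
define a Poisson group law which reduces to addition at $\eta=0$. It is a Poisson
version of an extended Jordanian coproduct~\cite{KLM}.

There are no Casimir functions, so two integrals are missing for each added copy.
On functions of $z_1,z_2,u_1,u_2$, which commute with each other, we have
\begin{align*}
\{\Delta x,\cdot\}&=\frac{z_1\partial_{z_1}+u_1\partial_{u_1}}{s_2}
+z_2\partial_{z_2}+\Big(u_2+\frac{\eta u_1z_2}{s_2}\Big)\partial_{u_2},\\
\{\cdot,\Delta y\}&=z_1\partial_{u_1}+s_1z_2\partial_{u_2}.
\end{align*}
Both operators annihilate
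\[
J_1=\frac{s_2z_1}{z_2},\qquad J_2=\frac{s_1u_1}{z_1}-\frac{u_2}{z_2}.
\]
Together with $\Delta z$ and $\Delta u$, these functions generically determine
$z_1,z_2,u_1,u_2$. They therefore have the properties in Theorem~\ref{main}\,b),
and \eqref{family} is a complete family for each of the deformed coupled systems.

\section{Lagrangian subalgebras and polygons}

In this Section $\f e$ is any complex matrix Lie algebra with a nondegenerate
invariant symmetric form $\ip{\,}{}$. A subalgebra $\f q$ is \emph{coisotropic} if
$\f q^\perp\subset\f q$, in which case $\f q^\perp$ is an ideal of $\f q$. It is
\emph{Lagrangian} if $\f q^\perp=\f q$. Connected groups are denoted by the
corresponding capital letters, and a bar denotes Zariski closure. ``Generic''
means that we remove a proper analytic subset and shrink the neighbourhood under
consideration. This is done finitely many times.

We use standard facts on algebraic groups~\cite{Borel}. In particular, semisimple
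subalgebras are algebraic, $[\bar{\f h},\bar{\f h}]=[\f h,\f h]$ for every
subalgebra $\f h$, and a connected solvable group acting on a nonempty projective
variety has a fixed point.

\subsection{Polygons and their Casimir functions}

Fix coisotropic subalgebras $\f q^0_1,\dots,\f q^0_m$. A \emph{polygon} is a point
$k=(k_1,\dots,k_m)\in E^m$. We call the $k_j$ its \emph{frames} and the
$\f q_j=\Ad_{k_j}\f q_j^0$ its \emph{sides}. Indices are cyclic. An element
$v\in\bigoplus_j\f q_j^\perp$ is identified with the covector
$\sum_j\ip{v_j}{dk_j\,k_j^{-1}}$. Define
\begin{equation}\label{Pi}
V(k)=\Big\{v\in\bigoplus_j\f q_j^\perp:\ \sum_jv_j=0\Big\},\qquad
\Pi(v,w)=\sum_{i<j}\ip{v_i}{w_j}.
\end{equation}
The space $V(k)$ is the annihilator of the orbit of $E\times\prod_jQ_j$, where $E$
acts diagonally on the left and $Q_j$ acts on the right. The form $\Pi$ is skew on
$V(k)$, since $\ip{v_j}{w_j}=0$.

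Two rules will be used for the sum in \eqref{Pi}. For sequences with zero sum it
is invariant under cyclic shifts. Moreover, if the entries $j$ and $j+1$ of both
sequences are merged into their sums, the only term lost is $\ip{v_j}{w_{j+1}}$.

\begin{lemma}\label{inv}
Let $H$ be a connected complex matrix Lie group, and let $\bar H$ act
algebraically on an irreducible variety $Y$. Near every point $y$ of a dense open
$\bar H$-invariant subset $Y^\circ$, the annihilator of $\f h\cdot y$ is spanned
by differentials of functions \eqref{elem} with $a_i,c_i$ algebraic on $Y$.
\end{lemma}

\begin{proof}
We have $[\bar{\f h},\bar{\f h}]\subset\f h$, and $\bar H/[\bar H,\bar H]$ is the
product of a torus and a vector group. The projection
$\bar{\f h}\to\bar{\f h}/\f h$ therefore integrates to a local homomorphism
$\lambda$ whose components are linear combinations of additive characters and
logarithms of multiplicative ones. Let $M(y)$ be the image in $\bar{\f h}/\f h$ of
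the stabilizer $\bar{\f h}_y$. It is constant along $\bar H$-orbits. Let $Y^\circ$
be the set of smooth points where $\bar{\f h}_y$ and $M(y)$ have their generic
dimensions.

Near a point of $Y^\circ$ write uniquely $y=\sigma(y)\cdot\phi(y)$, with $\phi(y)$
in an algebraic transversal to the orbit and $\sigma(y)$ in an algebraic
transversal to the stabilizer through $1\in\bar H$. Both maps are algebraic. For
$h\in H$ close to $1$ we have $\phi(hy)=\phi(y)$, and
$\sigma(hy)^{-1}h\sigma(y)$ fixes $\phi(y)$. Hence
$\lambda(\sigma(hy))-\lambda(\sigma(y))\in M(\phi(y))$.

Let $c$ run through an algebraic frame of the annihilator of $M$. Then the
coordinates of $\phi$ and the functions $c(\phi(y))\cdot\lambda(\sigma(y))$ are
$\f h$-invariant. They are independent, and their number is
\[
\operatorname{codim}(\bar{\f h}\cdot y)+\dim\bar{\f h}/(\f h+\bar{\f h}_y)
=\operatorname{codim}(\f h\cdot y).\qedhere
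\]
\end{proof}

\begin{lemma}\label{cas}
Let $U\subset E^3$ be open and connected, and let $k:U\to E^m$ be an algebraic
family of polygons. Near a generic point of $U$, the pull-back of
$\ker\Pi|_{V(k)}$ is spanned by differentials of elementary functions.
\end{lemma}

\begin{proof}
An element $v$ lies in the kernel if and only if there is $\xi\in\f e$ with
$\xi+\sum_{i<j}v_i\in\f q_j$ for all $j$. Equivalently,
\begin{equation}\label{ker}
v_j=\xi_j-\xi_{j-1},\qquad
(\xi_{j-1},\xi_j)\in\f h_j:=\{(\alpha,\alpha')\in\f q_j\oplus\f q_j:\
\alpha-\alpha'\in\f q_j^\perp\}.
\end{equation}
The subalgebra $\f h_j$ is Lagrangian in $\f e\oplus\f e$ for the difference of
the two forms. Let $H_j\subset E\times E$ be the group defined in the same way by
$\f q_j^0$. The group $H=\prod_jH_j$ acts on $\bar E^m$ by
$e_j\mapsto h_j'e_jh_{j+1}^{-1}$, where $(h_j,h_j')\in H_j$.

Consider the map $e:U\to E^m$ with components $e_j=k_j^{-1}k_{j+1}$. Write
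covectors at $e$ as $\sum_j\ip{\xi_j}{k_j\,de_j\,k_{j+1}^{-1}}$. Such a covector
annihilates $\f h\cdot e$ exactly when
$\ip{\xi_j}{\alpha'}=\ip{\xi_{j-1}}{\alpha}$ for all $j$ and all
$(\alpha,\alpha')\in\f h_j$, that is, when $(\xi_{j-1},\xi_j)\in\f h_j$. Its
pull-back is $-\sum_j\ip{\xi_j-\xi_{j-1}}{dk_j\,k_j^{-1}}$. By \eqref{ker}, the
pull-back of the kernel is thus the annihilator of $(de)^{-1}(\f h\cdot e)$.

Let $Y$ be the Zariski closure of $\bar H\cdot e(U)$. It is irreducible. The
complement of $Y^\circ$ is closed, invariant and proper, so it does not contain
$e(U)$. The functions of Lemma~\ref{inv}, composed with $e$, are as required.
\end{proof}

\subsection{Borel subalgebras adapted to a Lagrangian pair}

Let $\f r$ be the radical of $\f e$, and put $\f a=\f r\cap\f r^\perp$. An ideal
commutes with its orthogonal, so the radical $\f a$ of $\f r^\perp$ is central in
$\f r^\perp$. Hence there is a semisimple ideal $\f s$ of $\f e$, necessarily
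nondegenerate, such that
\[
\f r^\perp=\f s\oplus\f a,\qquad \f a^\perp=\f s\oplus\f r,\qquad
\f e=\f s\oplus\f e',\quad \f e'=\f s^\perp .
\]
We write $\pr$ for the projection onto $\f s$.

A \emph{Borel subalgebra} is a maximal solvable subalgebra. A Borel subalgebra
$\f b$ of $\f e$ contains $\f r$ and splits as $\f b_s\oplus(\f b\cap\f e')$, with
$\f b_s$ a Borel subalgebra of $\f s$. It is coisotropic, because
\begin{equation}\label{nsplit}
\f n:=\f b^\perp=\f n_s\oplus(\f n\cap\f a),
\end{equation}
where $\f n_s$ is the nilradical of $\f b_s$.

On each simple ideal of $\f s$ the form is a nonzero multiple of the Killing form.
Following~\cite{Del}, let $\f s_1$ be the sum of the simple ideals for which this
multiple has argument in $[0,\pi)$, and let $\f s_2$ be the sum of the others.

We need two published results.

\medskip\noindent\textbf{Theorem (Delorme~\cite[Theorem 1]{Del}).}
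\emph{A Lagrangian subalgebra of a complex reductive Lie algebra has the form
$\f u\oplus\Gamma\oplus\f z_0$. Here $\f u\oplus\f m\oplus\f z$ is a parabolic
subalgebra with nilradical $\f u$, its Levi factor has semisimple part $\f m$ and
centre $\f z\supset\f z_0$, and $\Gamma$ is the fixed subalgebra of an involution
of $\f m$ which preserves no simple ideal.}

\medskip\noindent\textbf{Theorem (Duflo, see~\cite[1.12.16]{Dix}).}
\emph{If a linear form $\mu$ on a complex Lie algebra has a stabilizer of minimal
dimension, then some solvable subalgebra is a maximal isotropic subspace for
$\mu([\cdot,\cdot])$.}

\begin{lemma}\label{struct}
Let $\f l\subset\f e$ be Lagrangian. There are a parabolic subalgebra
$\f u\oplus\f m_1\oplus\f m_2\oplus\f z$ of $\f s$, with $\f m_i\subset\f s_i$
semisimple, and an isomorphism $\theta:\f m_1\to\f m_2$ with graph $\Gamma$, such
that
\[
\f u+\Gamma\subset\f l\cap\f s\subset\pr\f l\subset\f u+\Gamma+\f z .
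\]
If $\f b$ contains a Borel subalgebra of $\f l$, then
$\f n_s=\f u\oplus(\f n_s\cap\f m_1)\oplus(\f n_s\cap\f m_2)$, and
$\f v:=\f l\cap\f n_s$ is the sum of $\f u$ and the graph of an isomorphism
$\theta:\f n_s\cap\f m_1\to\f n_s\cap\f m_2$.
\end{lemma}

\begin{proof}
Let $\f j\supset\f a$ be maximal among isotropic ideals of $\f e$. Then
$\f j^\perp/\f j=\f s\oplus\f w$ with $\f w$ solvable. By maximality,
$[\f w,\f w]$ meets its orthogonal in $\f w$, which is the centre, only in zero.
So $[\f w,\f w]$ is perfect, and $\f w$ is abelian.

The image of $\f l\cap\f j^\perp$ in $\f s\oplus\f w$ is Lagrangian. By Delorme's
theorem its projection to $\f s$ is $\f u+\Gamma+\f z'$ with $\f z'\subset\f z$.
Since $\Gamma$ is isotropic, the involution reverses the sign of the form. The
Killing form of a simple algebra restricts to a positive multiple of the Killing
form of a simple subalgebra. Hence the involution exchanges
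$\f m_1=\f m\cap\f s_1$ and $\f m_2=\f m\cap\f s_2$.

As $\f l\cap\f j^\perp$ is an ideal of $\f l$, the algebra $\pr\f l$ normalizes
$\f u+\Gamma+\f z'$. It thus normalizes $\f u$, the set of nilpotent elements of
the radical, and lies in the parabolic subalgebra. Since $\Gamma$ is its own
normalizer in $\f m$, we get $\pr\f l\subset\f u+\Gamma+\f z$. Taking orthogonals
in $\f s$ gives $\f l\cap\f s\supset\f u+\Gamma$.

Finally, $\f u+\Gamma$ is an ideal of $\f l$. So $\f b_s$ contains $\f u$ and a
Borel subalgebra of $\Gamma$, together with its projections to $\f m_1$ and
$\f m_2$. This gives the last assertion.
\end{proof}

For each given Lagrangian subalgebra $\f l$, fix a Borel subalgebra of $\f e$
containing one of $\f l$, and let $\mathcal O(\f l)$ be its $L$-orbit. The map
$\f b\mapsto\f b\cap\f l$ identifies $\mathcal O(\f l)$ with the flag variety of
$\f l$. So $\mathcal O(\f l)$ is projective, $\bar L$-invariant, and homogeneous
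under a semisimple Levi subgroup of $L$. When $\f l$ is conjugated, we conjugate
$\mathcal O(\f l)$ with it.

Fix Lagrangian subalgebras $\f l_-$ and $\f l_+$. For $e\in\bar E$ put
$\f l^-=\f l_-$, $\f l^+=\Ad_e\f l_+$ and $\f i=\f l^-\cap\f l^+$.

\begin{lemma}\label{ss}
For all $e$ in a nonempty open subset of $E$ there are
$\f b^\pm\in\mathcal O(\f l^\pm)$ with
\begin{equation}\label{star}
\f n_s^-+\f n_s^+=\f v^-\oplus\f v^+ .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\f b_\pm\in\mathcal O(\f l_\pm)$, and take $\f b^-=\f b_-$ and
$\f b^+=\Ad_e\f b_+$. Put $\f n_i^\pm=\f n_s^\pm\cap\f s_i$. Choose $e\in S$ so
that $\f n_1^+$ arises from $\f n_1^-$ by reversing the roots of
$\f u^-\cap\f s_1$, and $\f n_2^-$ arises from $\f n_2^+$ by reversing the roots
of $\f u^+\cap\f s_2$. Then
\[
\f n_s^-\cap\f n_s^+=(\f n_1^-\cap\f m_1^-)\oplus(\f n_2^+\cap\f m_2^+).
\]
By Lemma~\ref{struct}, $\dim(\f n_s^-+\f n_s^+)=\dim\f v^-+\dim\f v^+$. In this
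relative position, \eqref{star} is therefore equivalent to $\f v^-\cap\f v^+=0$.

Let $(\nu_1,\nu_2)\in\f v^-\cap\f v^+$. Since $\nu_1\in\f m_1^-$, membership in
$\f v^-$ expresses $\nu_1$ as a linear function $A\nu_2$. Likewise, membership in
$\f v^+$ gives $\nu_2=B\nu_1$. Now replace $e$ by $te$, with $t$ in a maximal torus
of $S_1$ normalizing both $\f n_1^-$ and $\f n_1^+$. This preserves $\f n_s^\pm$
and $A$, and replaces $B$ by $B\Ad_t^{-1}$. We can make $\Ad_t^{-1}$ arbitrarily
small on $\f n_1^-$. Then $\nu_1=AB\Ad_t^{-1}\nu_1$ forces $\nu_1=\nu_2=0$, and
\eqref{star} holds at one point $e$.

Let $\Sigma\subset E$ be the submanifold on which $\f b_s^-$ and $\f b_s^+$ have
this relative position. Condition \eqref{star} is open on $\Sigma$. At $(1,e,1)$,
the differential of the product map $L_-\times\Sigma\times L_+\to E$ has image
$\f l^-+\f b_s^-+\f b_s^++\f e'+\f l^+$ in the right trivialization. Its
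orthogonal is $\f v^-\cap\f v^+=0$, so the map is a submersion there. The
existence of a pair satisfying \eqref{star} is invariant under $L_-\times L_+$,
and the lemma follows.
\end{proof}

Every $\alpha\in\f i^\perp=\f l^-+\f l^+$ can be written $\alpha^-+\alpha^+$ with
$\alpha^\pm\in\f l^\pm$. The form
\begin{equation}\label{R}
R(\alpha,\beta)=\ip{\alpha^-}{\beta^+}=\ip{\alpha^-}{\beta}=\ip{\alpha}{\beta^+}
\end{equation}
does not depend on the decompositions, and
$R(\alpha,\beta)+R(\beta,\alpha)=\ip\alpha\beta$. We call a pair
$\f b^\pm\in\mathcal O(\f l^\pm)$ \emph{adapted} if
\begin{equation}\label{adapt}
\f i\subset\f b^-\cap\f b^+,\qquad
R(\f n^+,\f n^-+\f n^+)=0=R(\f n^-+\f n^+,\f n^-).
\end{equation}
The first condition ensures that $\f n^\pm\subset\f i^\perp$.

\begin{proposition}\label{corner}
Near every point of a dense Zariski open, $\bar L_-\times\bar L_+$-invariant
subset of $\bar E$, there is an adapted pair which depends algebraically on $e$
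and is equivariant under the local action of $L_-\times L_+$.
\end{proposition}

\begin{proof}
Call $e$ \emph{regular} if $\dim\f i$ is minimal. In the first three steps $e$ is
a regular point of the open set of Lemma~\ref{ss}.

\emph{1. A regular cocycle.} Consider the Lie algebra
\[
\f k=\{\xi=(\xi^-,\xi^+)\in\f l^-\oplus\f l^+:\
\partial\xi:=\xi^--\xi^+\in\f a\}
\]
with the form
$\omega(\xi,\zeta)=\ip{\xi^-}{\zeta^+}=\ip{\partial\xi}{\zeta^+}
=-\ip{\xi^-}{\partial\zeta}$. It is skew, because
$\ip{\partial\xi}{\partial\zeta}=0$. Substitute $\xi^+=\xi^--\partial\xi$, and
likewise for $\zeta$ and $\chi$, in $\ip{[\xi^+,\zeta^+]}{\chi^+}=0$. Since $\f a$
is an isotropic ideal, the result is the cocycle identity for $\omega$.

Let $\f k_0$ be the ideal defined by $\xi^-\in\f a^\perp$. The elements
$\partial\zeta$ fill $\f a\cap\f i^\perp$, so $\ker\omega=\f i+\f k_0$, where
$\f i$ is embedded diagonally. Thus $\omega$ descends to $\f k/\f k_0$, with a
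kernel of dimension $\dim\f i-\dim(\f i\cap\f a^\perp)$.

For $\alpha\in\f a$ replace $e$ by $\exp(\alpha)e$. The map
$\xi^+\mapsto\xi^++[\alpha,\xi^+]$ identifies the old algebra $\f k$ with the new
one, and $\omega$ becomes $\omega(\xi,\zeta)-\ip{\alpha}{[\xi^-,\zeta^-]}$. All
coboundaries on $\f k/\f k_0$ arise in this way, since $\f k/\f k_0$ embeds in
$\f e/\f a^\perp=\f a^*$. The space $\f i\cap\f a^\perp$ is unchanged because
$[\f a,\f a^\perp]=0$, and $\dim\f i$ cannot decrease. So $\omega$ has maximal
rank in its cohomology class.

\emph{2. A solvable polarization.} For $\xi\in\f k$, the element
$\pr\xi^-=\pr\xi^+$ is orthogonal to $\f v^-+\f v^+$. By \eqref{star},
\begin{equation}\label{prk}
\pr\xi^\pm\in\f b_s^-\cap\f b_s^+ .
\end{equation}
Hence both components of $\f k_0$ lie in $\f b_s^-\oplus\f r$, and $\f k_0$ is
solvable.

In the central extension of $\f k/\f k_0$ by $\omega$, the central coordinate is a
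linear form with stabilizer of minimal dimension, by Step 1. Duflo's theorem then
gives a solvable subalgebra $\f p\subset\f k$ which equals its
$\omega$-orthogonal. In particular $\f p\supset\f i$.

By \eqref{prk}, the projection $\f p^\pm$ of $\f p$ to $\f l^\pm$ lies in the
subalgebra $\f l^\pm\cap\pr^{-1}(\f b_s^\pm)$, of which $\f l^\pm\cap\f b^\pm$ is a
Borel subalgebra. Conjugating $\f b^\pm$ by the group of this subalgebra, we
arrange $\f p^\pm\subset\f b^\pm$ without changing $\f b_s^\pm$. Since
$\f a\subset\f b^\pm$, it follows that $\f p^-+\f p^+\subset\f b^-\cap\f b^+$.

\emph{3. The pair is adapted.} We already have $\f i\subset\f b^-\cap\f b^+$. Let
$\mu\in\f n^-+\f n^+$. We treat the two summands in \eqref{nsplit} separately.

If $\nu\in\f n^\pm\cap\f a$, then $\nu=\partial\xi$ for some $\xi\in\f k$. For
$\zeta\in\f p$ we have $\omega(\xi,\zeta)=\ip{\nu}{\zeta^+}=0$. So $\xi\in\f p$
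and $\xi^\pm\in\f b^-\cap\f b^+$, which gives $R(\nu,\mu)=R(\mu,\nu)=0$.

If $\nu\in\f n_s^+$, decompose it by \eqref{star}. Then $\nu^-=\nu-\nu^+$ lies in
$\f n^-\cap\f n^+$, so $R(\nu,\mu)=\ip{\nu^-}{\mu}=0$. In the same way
$R(\mu,\nu)=0$ for $\nu\in\f n_s^-$. This proves \eqref{adapt}.

\emph{4. An equivariant algebraic choice.} Over the regular part of $\bar E$, the
conditions \eqref{adapt} are closed. They define a variety which is projective
over that part. Its image is closed and contains a nonempty open subset of $E$,
which is Zariski dense. So every fibre is nonempty.

The stabilizer of $e$ in $\bar L_-\times\bar L_+$ has Lie algebra
$\bar{\f l}^-\cap\bar{\f l}^+$. This is solvable, since its derived algebra lies
in $\f i\subset\f b^-$. The identity component of the stabilizer therefore fixes
an adapted pair. Where the stabilizer has minimal dimension, these fixed pairs
form a variety mapping equivariantly onto the base. By generic smoothness it has
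local algebraic sections over an invariant dense open set. Restrict such a section
to an algebraic transversal to the orbits, and extend it by the local action.
\end{proof}

\subsection{A complete family for triangles}

\begin{theorem}\label{tri}
Fix three Lagrangian subalgebras of $\f e$. Near a generic triangle $g\in E^3$
there are elementary functions whose differentials span a maximal isotropic
subspace $\Lambda(g)$ of $(V(g),\Pi)$.
\end{theorem}

\begin{proof}
Write $V=V(g)$, and let $\f l_1,\f l_2,\f l_3$ be the sides. We construct a chain
\begin{equation}\label{chain}
0=V_0\subset V_1\subset\dots\subset V_T\subset V,\qquad
\dim V_t/V_{t-1}\le1,\qquad V=V_T+\ker\Pi ,
\end{equation}
in which each $V_t$ is the image of $V(k)$ under a $\Pi$-preserving pull-back, for
some algebraic family of polygons $k=k(g)$.

\emph{1. A hexagon with solvable sides.} Apply Proposition~\ref{corner} to
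$e=g_i^{-1}g_{i+1}$ and conjugate by $g_i$. This gives a pair
$(\f b_i^-,\f b_i^+)$ adapted to $(\f l_i,\f l_{i+1})$. Put
\[
\f c_i^-=(\f l_i\cap\f b_i^-)+\f n_i^-,\qquad
\f c_i^+=(\f l_{i+1}\cap\f b_i^+)+\f n_i^+ .
\]
These are Lagrangian subalgebras contained in $\f b_i^\pm$. We take
$\f c_1^-,\f c_1^+,\dots,\f c_3^-,\f c_3^+$ as the sides of a hexagon. Algebraic
frames $k_i^-\in g_iL_i$ and $k_i^+\in g_{i+1}L_{i+1}$ come from local sections of
the Levi subgroups over the varieties $\mathcal O$. The frames are determined up
to a Borel subgroup of $L_i$ or $L_{i+1}$ on the right. This ambiguity does not
affect covectors with values in $\f c_i^\pm$.

By equivariance, a covector $(\gamma_i^-,\gamma_i^+)\in\f c_i^-\oplus\f c_i^+$
pulls back to some $(\alpha_i^-,\alpha_i^+)\in\f l_i\oplus\f l_{i+1}$ with
\[
\alpha_i^-+\alpha_i^+=\gamma_i^-+\gamma_i^+=:\alpha_i .
\]
So a covector $\gamma$ of the hexagon pulls back to
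$v_i=\alpha_{i-1}^++\alpha_i^-$. For two covectors $\gamma,\tilde\gamma$ with zero
sum, the rules following \eqref{Pi} give
\begin{align*}
\Pi(\gamma,\tilde\gamma)&=\sum_{i<j}\ip{\alpha_i}{\tilde\alpha_j}
+\sum_i\ip{\gamma_i^-}{\tilde\gamma_i^+},\\
\Pi(v,\tilde v)&=\sum_{i<j}\ip{\alpha_i}{\tilde\alpha_j}
+\sum_iR_i(\alpha_i,\tilde\alpha_i),
\end{align*}
where $R_i$ is the form \eqref{R} of the pair $(\f l_i,\f l_{i+1})$.

Drop the index $i$. By \eqref{R}, $R(\alpha,\beta)$ vanishes if $\alpha\in\f l^+$
or $\beta\in\f l^-$, and it equals $\ip\alpha\beta$ if $\alpha\in\f l^-$ or
$\beta\in\f l^+$. Together with \eqref{adapt}, this shows that $R$ vanishes on
$\f c^+\times\f c^+$, $\f c^+\times\f c^-$ and $\f c^-\times\f c^-$. Therefore
\[
R(\alpha,\tilde\alpha)=R(\gamma^-,\tilde\gamma^+)
=\ip{\gamma^-}{\tilde\gamma^+}-R(\tilde\gamma^+,\gamma^-)
=\ip{\gamma^-}{\tilde\gamma^+},
\]
and the pull-back preserves $\Pi$. Let $V_T$ be its image.

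Moving $g_{i+1}$ by the group of $\f l_i$ moves $\f b_i^-$ through an open subset
of $\mathcal O(\f l_i)$ and leaves $\f b_{i-1}^+$ fixed. So generically these two
algebras cut out opposite Borel subalgebras of $\f l_i$, whose sum is $\f l_i$.
Any $v\in V$ can then be written $v_i=\gamma_{i-1}^++\gamma_i^-$, with
$\gamma_{i-1}^+\in\f l_i\cap\f b_{i-1}^+$ and $\gamma_i^-\in\f l_i\cap\f b_i^-$.
For this $\gamma$ we have $\alpha_i^\pm=\gamma_i^\pm\mp\xi_i$ with
$\xi_i\in\f l_i\cap\f l_{i+1}$. Its pull-back thus differs from $v$ by
$(\xi_i-\xi_{i-1})_i$, which lies in $\ker\Pi$ by \eqref{ker}. Hence
$V=V_T+\ker\Pi$.

\emph{2. Enlarging the sides.} By Lie's theorem, $\f b_i^\pm$ has a full flag of
ideals. Adding them successively to $\f c_i^\pm$ gives coisotropic subalgebras
which lead to $\f b_i^\pm$ in steps of dimension at most one. We do this for one
side after another, keeping the frames. Each step replaces $V(k)$ by a subspace of
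codimension at most one. We arrive at a hexagon whose sides are Borel subalgebras.

\emph{3. Galleries.} The Borel subalgebras of $\f e$ form the flag variety of
$\f e/\f r$. Under the module isomorphism $\f r^\perp\cong\f e/\f r$, the space
$\f n=\f b^\perp$ corresponds to the nilradical. Generically the relative
positions of consecutive sides are constant. Fix reduced words for them, and join
the first side to the second, \dots, the fifth to the sixth by the corresponding
minimal galleries. Such a gallery is unique, so it depends algebraically and
equivariantly on its ends. We get a polygon with sides $\f b_0,\dots,\f b_m$ in
which $\f n_t\cap\f n_{t+1}$ has codimension at most one in $\f n_{t+1}$. The new
frames are taken algebraic in a Levi subgroup of $E$.

Suppose that an inserted side $\f b$ lies on a minimal gallery between its
neighbours $\f b'$ and $\f b''$. A root changes sign at most once along a minimal
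gallery. So each $\nu\in\f n$ is a sum $\nu'+\nu''$ with $\nu'\in\f n\cap\f n'$ and
$\nu''\in\f n\cap\f n''$. The relative position of $(\f b',\f b'')$ is constant, so
each variation of $(\f b',\f b,\f b'')$ is induced by a single element of $\f e$.
Consequently $\nu$ placed at $\f b$ has the same pull-back as $\nu'$ placed at
$\f b'$ plus $\nu''$ placed at $\f b''$. This replacement also preserves $\Pi$, by
the merging rule, because $\f n$, $\f n'$ and $\f n''$ are isotropic. Removing the
inserted sides one by one, we see that the pull-back from the long polygon
preserves $\Pi$ and has the same image as the pull-back from the Borel hexagon.

Now let $W_t$ be the pull-back of $\f n_0\oplus\dots\oplus\f n_t$. An element of
$\f n_t\cap\f n_{t+1}$ has the same pull-back from either side, again because the
relative position is constant. So $\dim W_{t+1}/W_t\le1$. By equivariance the
pull-back preserves the sum of the components. Hence $V_t=W_t\cap V$ is the image
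belonging to the polygon $\f b_0,\dots,\f b_t$, and $V_0=0$. Together with Step 2
this gives \eqref{chain}.

\emph{4. The integrals.} Let $K_t=\ker\Pi|_{V_t}$. A surjective map preserving a
form sends kernel onto kernel. So, by Lemma~\ref{cas}, each $K_t$ is spanned by
differentials of elementary functions, and so is $\ker\Pi|_V$.

If $\Lambda'$ is maximal isotropic in $V_{t-1}$, then $\Lambda'+K_t$ is maximal
isotropic in $V_t$. This is clear when $V_t=V_{t-1}+K_t$. Otherwise $V_{t-1}$ is a
hyperplane containing $K_t$. It is then coisotropic, and $\Lambda'$ remains
maximal. By induction, $\Lambda=\ker\Pi|_V+\sum_tK_t$ is maximal isotropic in $V$.
\end{proof}

All the exceptional sets in this proof are invariant under the local action of
$E\times L_1\times L_2\times L_3$. For those coming from Lemma~\ref{cas}, note
that this action moves the point $e$ within its $H$-orbit. Theorem~\ref{tri}
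therefore applies at generic points of any submanifold transversal to the orbits,
and at generic points of a real form of such a submanifold.

\section{Integrable systems on Poisson--Lie groups}

We return to the double $\f e=\f g\oplus\f d$ and prove Theorem~\ref{main}.
Cotangent spaces are complexified if necessary, and $T_p^*D$ is identified with
$\f g$ by right translation. Let $P_p$ be the projection of $\f e$ onto
$\Ad_p\f g$ along $\f d$. The Poisson--Lie tensor is given by the standard
formula~\cite{Lu}
\begin{equation}\label{pi}
\pi_p(X,Y)=\ip{P_pX}{Y}=-\ip{X}{P_pY},\qquad X,Y\in\f g .
\end{equation}

\subsection{The uncoupled system}

Take the Lagrangian subalgebras $(\f g,\f g,\f d)$ and the triangles $(1,p,1)$. An
element $v\in V$ restricts to the covector $X=-v_1$ on $D$, and $v_2=P_pX$. The
restriction $V\to T_p^*D$ is thus bijective, so this family of triangles is
transversal to the orbits. Moreover
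\[
\Pi(v,w)=\ip{v_1}{w_2}=-\ip{X}{P_pY}=\pi_p(X,Y).
\]
Part a) now follows from Theorem~\ref{tri}.

\subsection{Coupled systems}

Take $(\f g,\f g,\f g)$ and the triangles $(1,p_1,p_1p_2)$. Put $P=P_{p_1}$ and
$P'=P_{p_1p_2}$. These projections have the same kernel, so $P'P=P'$ and $PP'=P$.
We can therefore parametrize the covectors $(X_1,X_2)$ on $D\times D$ by
\[
X_1=-v_1,\qquad \Ad_{p_1}X_2=Pv_3,\qquad (v_1,v_3)\in\f l_1\oplus\f l_3 .
\]
With this convention $v\in V$ restricts to $(v_1,v_3)$. The restriction is
injective, which again gives transversality. By \eqref{pi}, the product Poisson
tensor is
\begin{equation}\label{prod}
\ip{Pv_1}{w_1}+\ip{v_3}{Pw_3}.
\end{equation}

Let $W$ be the space of differentials of the coproducts $\Delta(F)$. It consists
of the pairs $(w_1,w_3)=(-Z,P'Z)$ with $Z\in\f g$. For these, \eqref{prod} equals
$\ip{v_1+v_3}{PZ}$, which vanishes for all $Z$ exactly when $v_1+v_3\in\f l_2$.
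Hence $V$ is identified with the Poisson orthogonal $W^\pi$ of $W$. For $v,w\in V$
we have $Pw_3=-Pw_1-w_2$, and \eqref{prod} becomes
\[
\ip{Pv_1}{w_1}+\ip{v_1+v_2}{Pw_1+w_2}=\ip{v_1}{w_2}=\Pi(v,w).
\]
So Theorem~\ref{tri} gives elementary functions whose differentials span a maximal
isotropic subspace $\Lambda$ of $W^\pi$.

Multiplication is a Poisson submersion. At a generic point, therefore,
$W\cap W^\pi$ has dimension $r$, and a maximal isotropic subspace $\Lambda'$ of
$W$ has dimension $\ell$. The Poisson orthogonal of $\Lambda'$ is
$\Lambda'+W^\pi$. It follows that $\Lambda'+\Lambda$ is maximal isotropic in
$T^*(D\times D)$, and so it has dimension $2\ell$. Since
$\Lambda\cap\Lambda'=\Lambda\cap W=W\cap W^\pi$, we get $\dim\Lambda=\ell+r$. Thus
$\ell$ of our functions are independent modulo $W$. These are the $J_a$ of part b).

The map $(p_1,\dots,p_N)\mapsto(p_1\cdots p_{k-1},p_k,\dots,p_N)$ is Poisson. By
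b), the function $J_a(p_1\cdots p_{k-1},p_k)$ therefore commutes with every
function of $p_1\cdots p_k,p_{k+1},\dots,p_N$. This includes the
$\Delta^{(N)}(F_b)$ and all members of \eqref{family} with larger $k$. So the
functions \eqref{family} are in involution. Their independence follows by applying
the rank condition in b) for $k=2,\dots,N$ in turn. This proves c).

\subsection{Real integrals}

It remains to show that the functions in Theorem~\ref{tri} can be chosen real when
the triangle is real and its sides are solvable. In Lemma~\ref{struct} we then
have $\Gamma=0$. So $\f u$ is the set of nilpotent elements of $\pr\f l$, and its
normalizer $\f b_s$ is a Borel subalgebra defined over $\mathbb R$. We modify the
chain as follows.
\begin{enumerate}
\item Omit the hexagon, and enlarge each side $\f l$ to the real solvable algebra
$\f l+\f r+\f b_s$. Use a flag of ideals which refines a real chief series. Real
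members are then at most two steps apart.
\item Replace these sides by $\f b_s\oplus\f e'$. This removes only covectors with
values in $\f a$, and they lie in the kernel of $\Pi$.
\item Use galleries in $\f s$. Generically the three real Borel subalgebras are
pairwise opposite. Each pair shares a real Cartan subalgebra, and conjugation
permutes the simple roots. The longest element of the Weyl group is a reduced
product of longest elements of the orbits of this permutation. These orbits have
type $A_1$, $A_1\times A_1$ or $A_2$. So the galleries can be chosen with real
members at most three steps apart.
\end{enumerate}

Let $V'\subset V''$ be consecutive real members of the chain, and let $K''$ be the
kernel of $\Pi$ on $V''$. Suppose that a maximal isotropic $\Lambda'\subset V'$ is
spanned by differentials of real elementary functions. The same holds for
$\Lambda'+K''$, by taking real and imaginary parts. If $V''=V'+K''$ this space is
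maximal isotropic.

Otherwise $\dim V''/V'\le3$. The orthogonal of $\Lambda'+K''$ in $V''$, taken
modulo $\Lambda'+K''$, is then symplectic of dimension $0$ or $2$. In the second
case, Step 4 of the proof of Theorem~\ref{tri} gives an elementary function $F$
whose differential is nonzero in this quotient. One of $\operatorname{Re}F$ and
$\operatorname{Im}F$ has the same property, and it completes $\Lambda'+K''$. This
finishes the proof of Theorem~\ref{main}.\qed

\subsection{The undeformed limit}

Let $D_\eta$ be the group defined by the cocommutator $\eta\delta$. In the
coordinates $x_i$, its bracket and group law are holomorphic in $\eta$, and at
$\eta=0$ they are those of $\f g^*$. For $\eta\ne0$ the map $x\mapsto\eta x$
identifies $D_\eta$ with $D$, up to a constant factor in the bracket.
Theorem~\ref{main} applies to each value of $\eta$ separately. The next result
shows that the integrals also have a limit.

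\begin{proposition}\label{limit}
Suppose that $D$ and $\f g^*$ have the same generic rank. Near a generic point,
the first integrals defining $\Lambda$ can be recombined into functions
$I_a^\eta$ and $J_a^\eta$ which are holomorphic in $x$ and in some root
$\tau=\eta^{1/k}$ at $\tau=0$. They have the involution and independence
properties of Theorem~\ref{main} for all small $\tau$, including $\tau=0$.
\end{proposition}

\begin{proof}
The space $\Lambda$ is obtained by linear algebra from algebraic frames and their
derivatives, so it involves no logarithms. Its Pl\"ucker coordinates are algebraic
over the field of meromorphic functions near the identity. Pull it back by
$x\mapsto\eta x$. Near a generic point of $\{\eta=0\}$ it branches only along that
hypersurface, so a branch is meromorphic in $(x,\tau)$. A meromorphic map to a
Grassmannian is holomorphic outside codimension two. Hence this branch is
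holomorphic near a generic point of $\{\tau=0\}$.

The Frobenius condition, isotropy and orthogonality to $W$ persist at $\tau=0$.
The Frobenius theorem with a parameter gives holomorphic functions whose
differentials in $x$ span $\Lambda$. On one copy there are $\ell$ of them, which
is a complete family on $\f g^*$ by the rank hypothesis. On two copies there are
$\ell+r$. At $\tau=0$ the same hypothesis gives
$\dim(\Lambda\cap W)\le\dim(W\cap W^\pi)=r$. So $\ell$ of them are independent
modulo $W$ at $\tau=0$, and hence for small $\tau$.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{main} shows that coupling through a Poisson--Lie group law always
preserves Liouville integrability, with additional integrals that are elementary
and depend only on the Lie bialgebra. The restriction of~\cite{BBM} to one
Hamiltonian is therefore unnecessary for the coupled systems. If the rank is
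preserved, Proposition~\ref{limit} shows that an integrable deformation on one
copy gives one on $N$ copies, with a complete set of integrals converging as
$\eta\to0$.

Three questions are not settled here. First, our integrals may have poles and
branch points, whereas Sadetov's integrals on $\f g^*$ are polynomial. We do not
know when single--valued ones exist. Second, for real Lie algebras that are not
solvable, the adapted Borel subalgebras need not be real, and we obtain only
complex integrals. Third, part a) produces some integrable system on each $D$. It
does not deform a prescribed system with several Hamiltonians on one copy in
closed form, for which the bi-Hamiltonian method of~\cite{BMR} remains available
in special cases.

\end{document}
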